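# Weak localization of nonlinear matter waves to all orders in the inverse channel number

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the stationary transport of a Bose-Einstein condensate through a chaotic cavity with $N$ open channels, described by the Gross-Pitaevskii equation with a random-matrix Hamiltonian. The existing semiclassical theory gives the weak localization effect to leading order in $1/N$. By averaging directly over stationary states, each counted with the sign of its Jacobian, we sum the perturbation series in the interaction without expanding in $1/N$. For every $N\ge5$ this yields the distribution of the outgoing wave at arbitrary interaction strength and magnetic field as an explicit finite-dimensional integral. At zero field, all moments of the transmission reduce to single integrals over Gamma functions, which interpolate between the circular orthogonal and unitary ensembles. At finite field we recover the semiclassical line shape and obtain its first correction in closed form. Where several stationary states coexist, our average differs from that of an individual branch.

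## 1. Introduction

Guided atom lasers can inject a coherent beam of interacting atoms into a microscopic scattering region [1], and synthetic gauge fields can break time-reversal invariance for these atoms [2]. This raises the question of how the interference effects of mesoscopic physics survive when the wave equation is nonlinear.

For linear waves in a chaotic cavity, weak localization is understood for any number of channels. Random-matrix theory gives its magnitude [3] and its dependence on the magnetic field [4], and sums over correlated trajectories reproduce these results order by order [5,6]; see Ref. [7] for a recent review.

Much less is known for nonlinear waves. Diagrammatic methods were first developed for disordered media [8,9]. Hartmann, Michl, Petitjean, Wellens, Urbina, Richter and Schlagheck [10] combined them with semiclassics for a billiard with $N_c$ channels in the incident lead and $\tilde N_c$ in the outgoing lead. For the mean probability of retro-reflection into the incident channel $i$ and for the mean total transmission they found

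$$
r_{ii}=\frac1N+\frac{N-1}{N^2}\,\frac{\beta}{\beta^2+x^2},\qquad
T=\frac{\tilde N_c}{N}\left[1-\frac1N\,\frac{\beta}{\beta^2+x^2}\right].\tag{1}
$$

Here $N=N_c+\tilde N_c$, $x=gj\tau_D/N$ and $\beta=1+\tau_D/\tau_B$. The parameters are the interaction strength $g$, the incident current $j$, the dwell time $\tau_D$ and the magnetic dephasing time $\tau_B\propto B^{-2}$.

Equation (1) includes at most one loop per diagram and is therefore the leading term of an expansion in $1/N$. To our knowledge, neither higher orders nor the distribution of the outgoing wave have been obtained. Later work addressed the intensity inside the billiard at leading order [11], localization in nonlinear disordered media [12], and chaotic systems with a localized nonlinear element [13].

In this work we remove the expansion in $1/N$. The idea is to fix the wavefunction and integrate over the Hamiltonians for which it is a stationary state. This Kac-Rice approach is familiar from random landscapes [14,15] and was recently applied to the linear stability problem of a vortex in a chaotic condensate [16]. Keeping the sign of the Jacobian goes back to Parisi and Sourlas [17].

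Section 2 defines the model and the average. In Section 3 we derive the distribution of the outgoing wave, Eq. (16). Section 4 evaluates it in closed form at zero field, Eq. (22), and to second order in $1/N$ at any field, Eq. (30). Section 5 compares these results with Eq. (1).

## 2. Setup of the random-matrix scattering problem

We represent the cavity by the $M\times M$ Hamiltonian $H=S+i\alpha A$. The real Gaussian matrices $S$ and $A$ are symmetric and antisymmetric, respectively, with $\overline{S_{kl}^2}=(1+\delta_{kl})/M$ and $\overline{A_{kl}^2}=1/M$ for $k\neq l$. Ideal leads are attached to the first $N$ sites, onto which $P$ projects. At the band centre and with $\hbar=1$, the stationary Gross-Pitaevskii equation reads

$$
\mathcal F\equiv(-H+iP)\psi-\lambda|\psi|^2\psi-i\sqrt2\,a=0,\qquad b=\sqrt2\,P\psi-a .\tag{2}
$$

The cubic term acts site by site. The incoming amplitude $a$ is the unit vector of channel $i$, and $b$ is the outgoing amplitude. We write $r=|b_i|^2$.

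In this model the Heisenberg time is $\tau_H=2M$, the dwell time is $\tau_D=\tau_H/N$, and $1/\tau_B=4\alpha^2$. Equating the mean interaction energy $\lambda\|\psi\|^2/M$ with its billiard value $gj\|\psi\|^2/(2\tau_H)$ identifies the two control parameters as

$$
\gamma\equiv gj\tau_H=8M\lambda=N^2x,\qquad \kappa\equiv\tau_H/\tau_B=8M\alpha^2=N(\beta-1).\tag{3}
$$

We take $M\to\infty$ at fixed $N$, $\gamma$ and $\kappa$. As is customary, this limit is taken under the integrals by the saddle-point method. That it describes a chaotic billiard is the usual universality hypothesis, which leaves out short paths and finite Ehrenfest times.

Equation (2) can have several solutions, so the average must be specified. Let $X=(\operatorname{Re}\psi,\operatorname{Im}\psi)$ be the real $M\times2$ form of $\psi$, and let $L=\partial\mathcal F/\partial X$. We call $\operatorname{sgn}\det L$ the index of a solution and define

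$$
\langle f\rangle\equiv\overline{\sum_{\text{solutions}}f\,\operatorname{sgn}\det L}
=\int dX\,f(X)\,\overline{\delta(\mathcal F)\det L}.\tag{4}
$$

This average has three relevant properties.

1. It is normalized. At large $\psi$ the cubic term dominates and has topological degree one, so the indices add up to one for almost every $H$.
2. It is the ordinary average whenever the solution is unique. A dynamically stable state has index $+1$. Hence, for $0\le f\le1$, any rule that selects a stable state gives an average that differs from Eq. (4) by at most the mean number of solutions with index $-1$.
3. Its expansion in $\lambda$ is the averaged Born series, since order by order the delta function and the determinant evaluate $f$ on the perturbative solution.

By the third property, Eq. (4) sums the same series as the diagrammatic theory of Ref. [10].

## 3. Exact theory of nonlinear coherent backscattering

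### 3.1. Probability of a given scattering state

We use the matrices $\tau_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\tau_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $J=\tau_1\tau_2$. Multiplication of $\psi$ by $i$ then becomes $X\mapsto XJ$. We introduce

$$
X^TX=MC,\qquad C=c+\boldsymbol\Delta\cdot\boldsymbol\tau,\qquad D=\det C=c^2-\Delta^2 .\tag{5}
$$

Thus $c=\sum_k|\psi_k|^2/2M$ measures the population of the cavity, and $\Delta_1+i\Delta_2=\sum_k\psi_k^2/2M$ its anomalous density.

Let $\chi=PX$ and $\eta$ be the real forms of $(a+b)/\sqrt2$ and $i(b-a)/\sqrt2$. Let $V$ have the rows $|X_k|^2X_k$. Equation (2) becomes

$$
SX=Y\equiv\eta-\alpha AXJ-\lambda V .\tag{6}
$$

At fixed $X$ and $A$, the Gaussian matrix $SX$ takes the value $Y$ with a density proportional to

$$
\delta\big[(X^TY)_{12}-(X^TY)_{21}\big]\,D^{-(M-1)/2}
\exp\Big[-\tfrac12\operatorname{Tr}C^{-1}Y^TY+\tfrac1{4M}\operatorname{Tr}(C^{-1}X^TY)^2\Big].\tag{7}
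$$

The argument of the delta function equals $(|b|^2-1)/2$, so it expresses current conservation. When it vanishes, $\chi^T\eta$ is symmetric and

$$
\chi^T\chi+\eta^T\eta=Z\equiv1+\mathbf z\cdot\boldsymbol\tau,\qquad z_1+iz_2=b_i .
$$

The last term in the exponent of Eq. (7) vanishes as $M\to\infty$. The contribution of $\lambda V$ to $Y$ has norm $O(M^{-1/2})$ and drops out as well. Moreover, $\Upsilon=\alpha AX$ obeys $\Upsilon^T\Upsilon\to\kappa C/8$ and has vanishing overlap with $\eta$. Hence $Y^TY\to\eta^T\eta+\kappa J^TCJ/8$.

The $M-N$ rows of $X$ that are not attached to a lead contribute the volume element

$$
\det(C-\chi^T\chi/M)^{(M-N-3)/2}\,dC\;\to\;D^{(M-N-3)/2}\,e^{-\frac12\operatorname{Tr}C^{-1}\chi^T\chi}\,dC .
$$

At fixed $C$ these rows are isotropically distributed, so that $M^{-1}\sum_k$ of a quartic polynomial in $X_k$ follows Wick's rule with covariance $C$.

Integrating over the other components of $b$ gives a factor $(1-z^2)^{N-2}$. Apart from the Jacobian, the weight of a state is therefore

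$$
y^{N-2}D^{-(N+2)/2}\exp\Big[-\frac uD-\frac{\kappa\Delta^2}{4D}-\frac\kappa8\Big]\,dc\,d^2\Delta\,d^2z ,\tag{8}
$$

where $y\equiv1-z^2=1-r$ and $u\equiv c-\boldsymbol\Delta\cdot\mathbf z$. At $\kappa=0$ it has the inverse Wishart form known from the statistics of delay times [18].

### 3.2. Contribution of the transverse modes to the Jacobian

We write $\det L=\int d\bar\zeta\,d\zeta\,\exp\operatorname{Tr}\bar\zeta^TL\zeta$ with $M\times2$ Grassmann matrices, where

$$
L\zeta=-S\zeta-\alpha A\zeta J+P\zeta J-\lambda V'\zeta .\tag{9}
$$

The last term multiplies row $k$ by $V'_k=|X_k|^2+2X_k^TX_k$.

We split $\zeta=X\xi+\zeta_\perp$, with $\xi$ a $2\times2$ matrix and $X^T\zeta_\perp=0$, and likewise for $\bar\zeta$. This substitution produces a factor $D^{-2}$. Along the scattering state, Eq. (6) eliminates $S$:

$$
[L(X\xi)]_k=-\eta_k\xi+\chi_k\xi J+2\Upsilon_kJ\xi^0-2\lambda\,(X_k\xi X_k^T)\,X_k .\tag{10}
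$$

Here $\xi^0$ is the symmetric traceless part of $\xi$. For $L^T$, only the second term changes sign.

The blocks of $S$ and $A$ orthogonal to $X$ are independent of $SX$ and $AX$. They can therefore be averaged in the standard way [19,20]. We collect the rows of $\bar\zeta_\perp$ and $\zeta_\perp$ into four-component rows $\Theta_k$. With Pauli matrices $\mathsf s_j$ acting on the pair $(\bar\zeta,\zeta)$, we set $\Omega=i\mathsf s_2\otimes1$ and $\langle\Theta|O|\Theta'\rangle=\Theta\,\Omega\,O\,\Theta'^T$. The matrices

$$
\Sigma_{1,2}=1\otimes\tau_{1,2},\qquad\Sigma_{3,4,5}=-i\,\mathsf s_{1,2,3}\otimes J
$$

anticommute and square to one. Each channel contributes $\frac i2\langle\Theta_k|\Sigma_5|\Theta_k\rangle$ to the action, and the ensemble average gives

$$
\exp\Big[-\frac1{4M}\operatorname{Tr}\mathcal N^2+\frac{\alpha^2}{4M}\operatorname{Tr}(\mathcal NJ)^2\Big],\qquad\mathcal N=\sum_k\Theta_k^T\Theta_k\,\Omega .\tag{11}
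$$

We decouple the first term with a field $Q=Q_0+\mathbf Q\cdot\boldsymbol\Sigma$. It has the weight $e^{-M(Q_0^2+\mathbf Q^2)}$ and adds $\frac i2\langle\Theta_k|Q|\Theta_k\rangle$ on every site. Each site then yields the Pfaffian $\mathbf Q^2-Q_0^2$. For $M\to\infty$ the integral concentrates on the four-sphere $Q_0=0$, $\mathbf Q^2=1$. The isolated saddles $Q=\pm1$ are smaller by a factor $M^{-2}$.

On the sphere we write $\boldsymbol\sigma=(Q_1,Q_2)$, $\mathbf n=(Q_3,Q_4,Q_5)$ and $\nu=1+Q_5$. Three factors arise:

- Each channel gives $|\mathbf Q+\mathbf e_5|^2=2\nu$.
- The interaction gives $\exp(\frac{i\lambda}2\sum_k\operatorname{Tr}QV_k')$, since higher orders in $\lambda$ are $O(1/M)$.
- The magnetic term is obtained by inserting $\mathcal N=iMQ$ into Eq. (11).

Their product is proportional to

$$
\nu^N\exp\Big[\phi-\frac\kappa4\sigma^2+\frac\kappa8\Big],\qquad\phi\equiv\frac{i\gamma}2\,\boldsymbol\Delta\cdot\boldsymbol\sigma .\tag{12}
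$$

### 3.3. Contribution of the modes along the scattering state

It remains to integrate over the eight variables $\Xi=(\bar\xi,\xi)$. The terms of Eq. (10) give three kinds of contributions.

*Leads.* For channel $k$, put $\mathsf u=\chi_k\Xi$ and $\mathsf v=\eta_k\Xi$. The action of this channel is

$$
\tfrac i2\langle\Theta|Q|\Theta\rangle+\tfrac i2\langle\Theta+\mathsf u|\Sigma_5|\Theta+\mathsf u\rangle-\langle\mathsf v|\Theta\rangle-\tfrac12\langle\mathsf v|\mathsf u\rangle .\tag{13}
$$

Since $(Q+\Sigma_5)^2=2\nu$, the integration over $\Theta$ leaves

$$
\tfrac14\langle\mathsf u|\mathcal T|\mathsf u\rangle+\tfrac14\langle\mathsf v|\mathcal T|\mathsf v\rangle+\tfrac1{4\nu}\langle\mathsf v|[Q,\Sigma_5]|\mathsf u\rangle,\qquad
\mathcal T=\frac{i(Q+\Sigma_5)}\nu=\mathbf mJ+i\,\mathbf t\cdot\boldsymbol\tau .
$$

Here $\mathbf t=\boldsymbol\sigma/\nu$ and $\mathbf m=(\mathbf n+\mathbf e_3)/\nu$. In matrix expressions, $\mathbf m$ and $\mathbf n$ stand for $\mathbf m\cdot\mathsf s$ and $\mathbf n\cdot\mathsf s$. On summing over $k$, the commutator term vanishes because $\chi^T\eta$ is symmetric, and the other two terms depend on $b$ only through $Z$.

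*Magnetic field.* The third term of Eq. (10) couples the transverse modes to $\mathsf w_k=2\Upsilon_kJ\Xi^0$. Integrating them out gives $\frac i2\sum_k\langle\mathsf w_k|Q|\mathsf w_k\rangle$, in which we use $\Upsilon^T\Upsilon=\kappa C/8$. The component of the same term along $X$ gives $\frac\varpi2\operatorname{Tr}\bar\xi^0\xi^0$. The variable $\varpi=-4\alpha(X^TAX)_{12}$ is Gaussian with zero mean and variance $2\kappa D$.

*Interaction.* The last term of Eq. (10) has norm $O(M^{-1/2})$, so it does not couple $\Xi$ to the transverse modes. Its component along $X$ is finite and follows from Wick's rule.

We expand $\xi$ in the basis $e_a=(1,J,\tau_1,\tau_2)$ and denote symmetric parts by the superscript $s$. The integral over $\Xi$ is then the quaternion determinant [21] of the $4\times4$ matrix

$$
\begin{aligned}
K_{ab}={}&\tfrac12\operatorname{Tr}\,e_a^TZe_b\mathcal T
-\tfrac\gamma4\big[\operatorname{Tr}Ce_a\operatorname{Tr}Ce_b+2\operatorname{Tr}Ce_a^sCe_b^s\big]\\
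&+\tfrac\kappa2\operatorname{Tr}\,e_a^0J^TCJe_b^0\,(\mathbf nJ+i\boldsymbol\sigma\cdot\boldsymbol\tau)+\tfrac\varpi2\operatorname{Tr}e_a^0e_b^0 .
\end{aligned}\tag{14}
$$

As shown in Appendix A, its average over $\varpi$ equals $4(y\mathcal A+\nu\mathcal B)/\nu^2$, with

$$
\begin{aligned}
\mathcal A={}&y+6u\phi-2D\omega+3D\phi^2+\tfrac14\gamma^2D^2\sigma^2-\kappa\sigma^2(u+2D\phi)-\tfrac14\sigma^2\mathcal K,\\
\mathcal B={}&\gamma^2D\big(\tfrac32u^2-yD+D^2\omega\big)+\tfrac12(1+w\omega)\,\mathcal K\\
&+\kappa\big[yc+(2+y)D\phi+2\omega(wu-2cD)+3D\Delta^2\phi\,\omega\big].
\end{aligned}\tag{15}
$$

The abbreviations are $\omega=\frac{i\gamma}2\mathbf z\cdot\boldsymbol\sigma$, $w=2c^2+\Delta^2$ and $\mathcal K=\kappa^2(c^2-D\sigma^2)+2\kappa D$.

### 3.4. Distribution of the outgoing wave

The integrand depends on $Q$ only through $\boldsymbol\sigma$ and $\nu$. The uniform measure on the four-sphere projects onto the flat measure on the ball $\sigma^2<\nu(2-\nu)$. Combining Eqs. (8), (12) and (15) with the factor $D^{-2}$, we obtain the density of $r$ under the average (4):

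$$
\boxed{\;\mathcal P(r)=\frac{y^{N-2}}{\pi^22^{N+3}(N-2)!}\int\limits_{c>|\Delta|}\!\frac{dc\,d^2\Delta\;e^{-u/D}}{D^{(N+6)/2}}\int\limits_{\sigma^2<\nu(2-\nu)}\!\!\!d\nu\,d^2\sigma\;\nu^{N-2}\,e^{\phi-\frac\kappa4(\sigma^2+\Delta^2/D)}\,(y\mathcal A+\nu\mathcal B)\;}\tag{16}
$$

Here $\mathbf z$ is any vector with $z^2=r$. The integral converges absolutely for $N\ge5$, which we assume from now on. The prefactor does not depend on $\gamma$ or $\kappa$. We have fixed it at $\gamma=\kappa=0$, where Eq. (16) reduces to the density $\frac{N-1}2(1-r)^{(N-3)/2}$ of the circular orthogonal ensemble.

The weight depends on $b$ only through $b_i$. The other $N-1$ amplitudes are therefore uniformly distributed on a sphere of radius $\sqrt{1-r}$, and Eq. (16) determines the entire outgoing wave. In particular, the transmission $T$ has the moments

$$
\langle T^n\rangle=\frac{(\tilde N_c)_n}{(N-1)_n}\,\langle(1-r)^n\rangle,\qquad(a)_s\equiv\frac{\Gamma(a+s)}{\Gamma(a)} .\tag{17}
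$$

## 4. Loop corrections beyond leading order

### 4.1. Summation of all orders at zero field

For $\kappa=0$, Eq. (16) simplifies under integration by parts in $C$. Let $W=D^{-(N+6)/2}e^{\phi-u/D}$, and let $\simeq$ denote equality under the integral with this weight. We apply $\partial_c+\mathbf z\cdot\partial_{\boldsymbol\Delta}$ to $DW$ and to $D^3W$, and $\frac{i\gamma}2\boldsymbol\sigma\cdot\partial_{\boldsymbol\Delta}$ to $D^2W$. This gives

$$
\begin{aligned}
y-D\omega&\simeq2u^2/D-(N+4)u,\\
D^3\omega-yD^2&\simeq ND^2u-2Du^2,\\
\tfrac14\gamma^2D^2\sigma^2-D\omega&\simeq(N+2)D\phi-2u\phi .
\end{aligned}\tag{18}
$$

Consequently,

$$
\mathcal A\simeq2u^2/D-(N+4)u+4u\phi+(N+2)D\phi+3D\phi^2,\qquad
\mathcal B\simeq\gamma^2\big(ND^2u-\tfrac12Du^2\big).\tag{19}
$$

The integral over the ball is done by expanding the exponential. With $k=|\gamma\Delta|/2$,

$$
\int d\nu\,d^2\sigma\,\nu^{q-2}e^\phi=\pi2^{q+1}\sum_{m\ge0}\frac{(-k^2)^m}{m!}\frac{\Gamma(q+m)}{\Gamma(q+2m+2)}
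=\pi2^{q+1}\!\int\!\frac{ds}{2\pi i}\,\frac{\Gamma(-s)\Gamma(q+s)}{\Gamma(q+2s+2)}\,k^{2s},\tag{20}
$$

where the contour runs along $\operatorname{Re}s=-\frac12$.

Two rules now remove $\phi$ and $u$. First, differentiation with respect to $\gamma$ shows that factors $\phi$ and $\phi^2$ multiply $k^{2s}$ by $2s$ and $2s(2s-1)$. Second, let $f(C)$ be homogeneous of degree $\delta$. Rescaling $C$ shows that $fu/D$ may be replaced by $(N+3-\delta)f$ under the remaining integral.

For $\mathcal A$ we use Eq. (20) with $q=N$. For $\mathcal B$ we use it with $q=N+1$ and $s\to s-1$. The two rules then give

$$
\mathcal A\to(N+2s)(N+2s+1)\,D,\qquad\mathcal B\to\tfrac12\gamma^2(N+2s)(N-1-2s)\,D^3 .
$$

The factors $N+2s$ and $N+2s+1$ cancel against the Gamma function in the denominator. We place the contour at $\operatorname{Re}s=\frac12$, where all integrals converge absolutely, and find

$$
\begin{aligned}
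\mathcal P(r)=\frac{N-1}{4\pi}\,y^{N-2}\!\int\!\frac{dc\,d^2\Delta\;e^{-u/D}}{\Gamma(N)^{-1}\,\Gamma(N)\,D^{(N+6)/2}}\,\frac1{\Gamma(N)}\,\Gamma(N)\Big\{\frac{yD}{\Gamma(N)}\cdot\Gamma(N)&+\int\frac{ds}{2\pi i}\,\Gamma(-s)\,\frac{(N)_s}{(N)_{2s}}\Big|\frac\gamma2\Big|^{2s}\\
&\times\big[yD\Delta^{2s}-4s(N-1-2s)D^3\Delta^{2s-2}\big]\Big\}\,\frac1{\Gamma(N)} ,
\end{aligned}
$$

that is,

$$
\mathcal P(r)=\frac{y^{N-2}}{4\pi(N-2)!}\int\!\frac{dc\,d^2\Delta\;e^{-u/D}}{D^{(N+6)/2}}\Big\{yD+\!\int\!\frac{ds}{2\pi i}\,\Gamma(-s)\frac{(N)_s}{(N)_{2s}}\Big|\frac\gamma2\Big|^{2s}\big[yD\Delta^{2s}-4s(N-1-2s)D^3\Delta^{2s-2}\big]\Big\}.\tag{21}
$$

The term $yD$ is the residue at $s=0$ and reproduces the linear result.

We now multiply by $y^n$ and integrate over $r$, using Appendix B. The second term in the square bracket equals the first one times $(N-1+2n)/(N-1+n)$. Their difference is thus the first term times $-n/(N-1+n)$. It vanishes for $n=0$, which confirms the normalization of Eq. (16) at $\kappa=0$ for every $\gamma$.

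Moving the contour back to $\operatorname{Re}s=-\frac12$ and using Eq. (17), we arrive at

$$
\boxed{\;\langle(1-r)^n\rangle=\frac{N-1}{N-1+n}\left[1-\frac{nF_n(\gamma)}{N-1+2n}\right],\qquad
\langle T^n\rangle=\frac{(\tilde N_c)_n}{(N)_n}\left[1-\frac{nF_n(\gamma)}{N-1+2n}\right]\;}\tag{22}
$$

with

$$
F_n(\gamma)=\int_{-\infty}^{\infty}\frac{dt}{2\cosh\pi t}\,\Big|\frac\gamma4\Big|^{2s}\mathcal M_n(s)\Big|_{s=-\frac12+it},\qquad
\mathcal M_n(s)=\frac{(N)_s\,\big(\frac N2\big)_{-2s}\,\big(\frac{N+1}2\big)_{-s}}{(N)_{2s}\,\big(\frac{N+1}2+n\big)_s\,(N+n)_{-s}} .\tag{23}
$$

The function $F_n$ tends to $1$ for $\gamma\to0$ and to $0$ for $|\gamma|\to\infty$. The nonlinearity therefore carries all moments from their values in the circular orthogonal ensemble to those in the circular unitary ensemble, at every $N$. The mean values are

$$
\langle r\rangle=\frac1N+\frac{N-1}{N(N+1)}F_1(\gamma),\qquad\langle T\rangle=\frac{\tilde N_c}N\left[1-\frac{F_1(\gamma)}{N+1}\right].\tag{24}
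$$

Shifting the contour to the right gives the terms $(-\gamma^2/16)^m\mathcal M_n(m)$. For $4m<N$ these determine the averaged Born series to all loop orders. The pole at $s=N/4$ adds a nonanalytic term of order $|\gamma|^{N/2}$, with a logarithm if $N/4$ is an integer. The poles at $s=\pm1$ give the limiting behaviours

$$
\langle r\rangle=\begin{cases}\dfrac2{N+1}-\dfrac{\gamma^2}{(N+1)^2(N+3)(N-2)(N-4)}+o(\gamma^2),&\gamma\to0,\\[3mm]
\dfrac1N+\dfrac{(N-1)(N^2-4)}{\gamma^2}+O(\gamma^{-4}),&|\gamma|\to\infty .\end{cases}\tag{25}
$$

### 4.2. Second order at finite field

For large $N$ at fixed $x$ and $\beta$, the loop expansion is the Laplace expansion of Eq. (16). We put $C^{-1}=v(1-\boldsymbol\rho\cdot\boldsymbol\tau)$, so that $\boldsymbol\Delta=c\boldsymbol\rho$, $c^{-1}=v(1-\rho^2)$ and

$$
dc\,d^2\Delta\,D^{-(N+6)/2}e^{-u/D}=v^{N+2}(1-\rho^2)^{N/2}e^{-v(1-\boldsymbol\rho\cdot\mathbf z)}\,dv\,d^2\rho .\tag{26}
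$$

The modulus of the exponential weight peaks at $\mathbf z=\boldsymbol\rho=\boldsymbol\sigma=0$, $v=N$ and $\nu=2$.

The integral over $\nu$ is dominated by its upper limit $\nu_0=1+\sqrt{1-\sigma^2}$. It yields $\nu_0^{N-1}$, where $\ln(\nu_0/2)=-\frac14\sigma^2-\frac3{32}\sigma^4+\dots$. With $h\equiv\beta^2+x^2$, the polynomial (15) at $\nu=\nu_0$ becomes

$$
\begin{aligned}
y\mathcal A+\nu\mathcal B={}&\gamma^2c^4+(1+\kappa c)^2+x^2(\rho^2-6\boldsymbol\rho\cdot\mathbf z+2z^2)-2\beta z^2\\
&-\tfrac32\beta(\beta-1)\sigma^2+3i\beta x\,\boldsymbol\rho\cdot\boldsymbol\sigma+ix(h-2\beta)\,\mathbf z\cdot\boldsymbol\sigma+\dots
\end{aligned}\tag{27}
$$

We omit constants of relative order $1/N$, since they only affect the normalization.

The integral over $v$ gives the factor $(1-\boldsymbol\rho\cdot\mathbf z)^{-(N+3)}$. Under this integral, $\ln(Nc)$ has mean $\rho^2-\boldsymbol\rho\cdot\mathbf z-\frac5{2N}$ and variance $1/N$, to the order needed. We use these values to average the $c$-dependent factor $e^\phi[\gamma^2c^4+(1+\kappa c)^2]$.

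After rescaling $\mathbf z$, $\boldsymbol\rho$ and $\boldsymbol\sigma$ by $N^{-1/2}$, the weight takes the form $e^{-S_0}(1+\mathcal V/N)$. With $p=\beta/h$, $\theta=x^2/h$ and now $\phi=\frac{ix}2\boldsymbol\rho\cdot\boldsymbol\sigma$, we have

$$
\begin{aligned}
S_0={}&(\mathbf z-\boldsymbol\rho/2)^2+\tfrac\beta4(\rho^2+\sigma^2)-\phi,\\
\mathcal V={}&-\tfrac\beta4\rho^4+\tfrac12(\boldsymbol\rho\cdot\mathbf z)^2-\tfrac12z^4-\tfrac3{32}\sigma^4+\phi\,(\rho^2-\boldsymbol\rho\cdot\mathbf z)+\tfrac12\phi^2\\
&+2(1+\theta-p)z^2+(1-8\theta+2p)\,\boldsymbol\rho\cdot\mathbf z+(2+3\theta-2p)\rho^2\\
&-\tfrac14(5-6\theta-6p)\sigma^2+ix(\theta+2p)\,\boldsymbol\rho\cdot\boldsymbol\sigma+ix(1-2p)\,\mathbf z\cdot\boldsymbol\sigma .
\end{aligned}\tag{28}
$$

With $q=x/h$, the Gaussian averages are

$$
\langle z^2\rangle_0=1+p,\quad\langle\boldsymbol\rho\cdot\mathbf z\rangle_0=2p,\quad\langle\mathbf z\cdot\boldsymbol\sigma\rangle_0=2iq,\quad\langle\rho^2\rangle_0=\langle\sigma^2\rangle_0=4p,\quad\langle\boldsymbol\rho\cdot\boldsymbol\sigma\rangle_0=4iq .\tag{29}
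$$

Hence $N\langle r\rangle=1+p+\langle z^2;\mathcal V\rangle_0/N+O(N^{-2})$, where the semicolon denotes the connected average. Evaluating it in Appendix C, we obtain

$$
\boxed{\begin{aligned}
\langle r\rangle&=\frac1N+\frac1N\frac\beta{\beta^2+x^2}-\frac1{N^2}\left[\frac1{\beta^2+x^2}+\frac{\beta^3(\beta^2+5x^2)}{(\beta^2+x^2)^3}\right]+O(N^{-3}),\\
\langle T\rangle&=\frac{\tilde N_c}N\left\{1-\frac1N\frac\beta{\beta^2+x^2}+\frac1{N^2}\left[\frac1{\beta^2+x^2}+\frac{\beta x^2(3\beta^2-x^2)}{(\beta^2+x^2)^3}\right]+O(N^{-3})\right\}.
\end{aligned}}\tag{30}
$$

## 5. Comparison with the semiclassical prediction

The first two terms in each line of Eq. (30) agree with Eq. (1) to that order. The semiclassical line shape is thus confirmed by a calculation that uses no trajectories. The terms of order $N^{-2}$ are new for $x\ne0$. At $x=0$ the braces reduce to $1-(N\beta)^{-1}+(N\beta)^{-2}$, the known expansion of the linear problem [4,6].

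The two parts of Section 4 also check each other. Stirling's formula gives

$$
|\gamma/4|^{2s}\mathcal M_1(s)=|x|^{2s}\big[1+(2s^2+s)/N+\dots\big],
$$

and inserting this into Eq. (24) reproduces Eq. (30) at $\beta=1$.

The corrections are appreciable for $N=10$, the value used in the simulations of Ref. [10]. At zero field, Eqs. (1) and (25) give:

| | Eq. (1) | all orders |
|---|---|---|
| peak height $\langle r\rangle-1/N$ at $\gamma=0$ | $0.090$ | $9/110\approx0.082$ |
| coefficient of $-\gamma^2$ at small $\gamma$ | $9.0\times10^{-6}$ | $1/75504\approx13.2\times10^{-6}$ |
| coefficient of $\gamma^{-2}$ at large $\gamma$ | $900$ | $864$ |

The initial reduction of the peak is thus 47% stronger than the one-loop prediction. We have not reanalysed the numerical data of Ref. [10].

Equation (1) predicts a local minimum of the retro-reflection at $B=0$ for $x^2>1$. Differentiating Eq. (30) with respect to $\beta$ moves this threshold to $x^2=1-1/N+O(N^{-2})$.

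True antilocalization would require $\langle r\rangle<1/N$. It is absent at large $N$ for any fixed $x$ and $\beta$. At zero field, Eq. (25) excludes it for both weak and strong nonlinearity at every $N\ge5$. This is consistent with the attribution in Ref. [10] of the observed antilocalization to short paths. We have not shown that $F_1>0$ for all intermediate $\gamma$.

## 6. Conclusion

We have obtained the distribution of the outgoing wave for a chaotic cavity with a Gross-Pitaevskii nonlinearity, at arbitrary interaction strength and magnetic field and for any $N\ge5$. It contains the result of Ref. [10] as its leading term. At zero field all loop orders sum to Eq. (22), and at finite field the next order is given by Eq. (30).

The main limitation concerns multistability, which narrow resonances can cause even at weak nonlinearity [22]. The averaged Born coefficients, and the loop expansion built from them, involve no choice between branches. At finite $N$ and strong nonlinearity, however, Eq. (4) includes unstable states, and $\mathcal P$ need not be the distribution measured along one branch of a hysteresis loop. The limit $|\gamma|\to\infty$ should be read in this sense. We expect additional solutions to be rare for $|x|\ll\sqrt N$, but we have not bounded their number, nor examined the dynamical stability of the states.

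## Appendix A. The determinant of $K$

For two-component vectors we define $\tilde{\mathbf a}=(-a_2,a_1)$, $\mathbf a\times\mathbf b=a_1b_2-a_2b_1$ and $\{ab\}=\mathbf a\mathbf b^T+\mathbf b\mathbf a^T-\mathbf a\cdot\mathbf b$. With $\mathbf f=i\mathbf t-3\gamma c\boldsymbol\Delta$, Eq. (14) reads

$$
K=\begin{pmatrix}
i\mathbf z\cdot\mathbf t-\gamma w&-\mathbf m+i\,\mathbf z\times\mathbf t&\mathbf f^T-\mathbf m\tilde{\mathbf z}^T\\
\mathbf m+i\,\mathbf z\times\mathbf t&-i\mathbf z\cdot\mathbf t&\mathbf m\mathbf z^T-i\tilde{\mathbf t}^T\\
\mathbf f+\mathbf m\tilde{\mathbf z}&-\mathbf m\mathbf z-i\tilde{\mathbf t}&K_C+\mathcal E
\end{pmatrix},
$$

$$
K_C=-\mathbf mJ+i\{zt\}-\gamma(D+3\boldsymbol\Delta\boldsymbol\Delta^T),\qquad\mathcal E=\varpi-\kappa c\,\mathbf nJ-i\kappa\{\Delta\sigma\}.
$$

The Pauli vectors enter the determinant only through

$$
\nu^2\mathbf m^2=2\nu-\sigma^2,\qquad\nu\,\mathbf m\cdot\mathbf n=\nu-\sigma^2,\qquad\mathbf n^2=1-\sigma^2 .
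$$

We expand in $\mathcal E$. Up to first order, $\mathbf m$ may be replaced by its length and $\mathbf n$ by its component along $\mathbf m$.

*Zeroth order.* The first term of Eq. (14) has determinant $4y^2/\nu^2$. After the substitution $\xi\to C^{-1/2}\xi C^{-1/2}$, the interaction term becomes $-\gamma\operatorname{diag}(2,1,1)$ on $(1,\tau_1,\tau_2)$ and vanishes on $J$.

Let $G=C^{1/2}Z^{-1}C^{1/2}$, $R=C^{1/2}\mathcal T^{-1}C^{1/2}$ and $\mathcal R_{ab}=\frac12\operatorname{Tr}e_a^TGe_bR$. The interaction multiplies the determinant by

$$
\begin{aligned}
\det{}_3\big[1-\gamma\operatorname{diag}(2,1,1)\mathcal R\big]={}&1-\gamma(6G_0R_0-2\mathcal R_{JJ})-2\gamma^3\mathcal R_{JJ}\det G\det R\\
&+\gamma^2\big[3G_0^2\det R+(3R_0^2-R_J^2-\det R)\det G\big].
\end{aligned}
$$

The subscripts $0$ and $J$ on $G$ and $R$ denote components along $1$ and $J$. The entries are

$$
G_0=\frac uy,\quad\det G=\frac Dy,\quad R_0=-\frac\phi\gamma,\quad R_J^2=\frac{D(2\nu-\sigma^2)}4,\quad\det R=\frac{\nu D}2,\quad\mathcal R_{JJ}=-\frac{D\omega}{\gamma y}.
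$$

This gives the $\kappa$-independent terms of Eq. (15).

*Second order.* The upper left $2\times2$ block has the determinant

$$
K_2=\big[2\nu(1+w\omega)-y\sigma^2\big]/\nu^2 .
$$

It multiplies the averaged quaternion determinant of $\mathcal E$, which is $\kappa^2c^2\mathbf n^2+\kappa^2\Delta^2\sigma^2+2\kappa D=\mathcal K$.

*First order.* Let $\mathcal S$ be $K_2$ times the Schur complement of the upper left block at $\mathcal E=0$. Its component along $J$ is $-2y(1+3c\phi)\mathbf m/\nu$. Its symmetric traceless part is

$$
\mathcal S^0=-\frac{2iy}\nu\{zt\}+\frac\gamma2\Big[wy\{tt\}-\frac{2w}\nu\{zz\}+\frac{12c}\nu\{\Delta z\}-3\Big(\frac2\nu-yt^2-i\gamma D\,\mathbf z\cdot\mathbf t\Big)\{\Delta\Delta\}\Big].
$$

The term linear in $\varpi$ averages to zero. The remaining first-order term is

$$
\frac{4\kappa cy}\nu(1+3c\phi)\,\mathbf m\cdot\mathbf n+i\kappa\operatorname{Tr}\mathcal S^0\{\Delta\sigma\}.
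$$

We evaluate the trace with

$$
\tfrac12\operatorname{Tr}\{ab\}\{a'b'\}=(\mathbf a\cdot\mathbf a')(\mathbf b\cdot\mathbf b')+(\mathbf a\cdot\mathbf b')(\mathbf b\cdot\mathbf a')-(\mathbf a\cdot\mathbf b)(\mathbf a'\cdot\mathbf b').
$$

After multiplication by $\nu^2/4$, the first-order term becomes

$$
\kappa y\big[c\nu-\sigma^2(u+2D\phi)\big]+\kappa\nu\big[(2+y)D\phi+2\omega(wu-2cD)+3D\Delta^2\phi\,\omega\big].
$$

The three orders add up to Eq. (15).

## Appendix B. The integral over the densities

Section 4.1 requires

$$
I(q,l,s)=\int_0^1dy\,y^{q-1}\int dc\,d^2\Delta\;D^{\,l-(N+6)/2}\,\Delta^{2s}\,e^{-u/D}.
$$

We use the variables of Eq. (26), in which $D^{-1}=v^2(1-\rho^2)$. By rotational invariance, $dy$ may be replaced by $d^2z/\pi$, and

$$
\int\frac{d^2z}\pi\,y^{q-1}e^{v\boldsymbol\rho\cdot\mathbf z}=\sum_{j\ge0}\frac{\Gamma(q)\,(v\rho/2)^{2j}}{j!\,\Gamma(q+j+1)} .
$$

Let $\ell=\frac{N+3}2-l-s$. The integral over $v$ gives $\Gamma(2\ell+2j)$. The integral over $\boldsymbol\rho$ gives

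$$
\frac{\pi\,\Gamma(s+j+1)\,\Gamma(\frac N2+1-l-2s)}{\Gamma(\ell+j+\frac12)} .
$$

The duplication formula cancels this denominator, and the sum over $j$ becomes Gauss's series ${}_2F_1(\ell,s+1;q+1;1)$. Therefore

$$
I(q,l,s)=\sqrt\pi\,2^{2\ell-1}\,\frac{\Gamma(q)\,\Gamma(1+s)\,\Gamma(\frac N2+1-l-2s)\,\Gamma(\ell)\,\Gamma(q-\ell-s)}{\Gamma(q-s)\,\Gamma(q+1-\ell)} .
$$

The two relations used in Section 4.1 follow directly:

$$
4s(N-1-2s)\,I(N-1+n,3,s-1)=\frac{N-1+2n}{N-1+n}\,I(N+n,1,s),
$$

$$
\frac{(N)_s}{(N)_{2s}}\,\frac{I(N+n,1,s)}{I(N+n,1,0)}=4^{-s}\,\Gamma(1+s)\,\mathcal M_n(s).
$$

Finally, $\Gamma(-s)\Gamma(1+s)=\pi/\cosh\pi t$ on the line $s=-\frac12+it$, which gives Eq. (23).

## Appendix C. Gaussian averages at second order

Write $C_{ab}=\langle\mathbf a\cdot\mathbf b\rangle_0$ for the covariances (29). For isotropic two-component Gaussian vectors,

$$
\langle(\mathbf a\cdot\mathbf b)(\mathbf c\cdot\mathbf d)\rangle_0=C_{ab}C_{cd}+\tfrac12(C_{ac}C_{bd}+C_{ad}C_{bc}).
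$$

The connected average with $z^2$ is the first variation under $\delta C_{ab}=C_{az}C_{bz}$. Using $\beta p=1-\theta$ and $xq=\theta$, the quartic terms of $\mathcal V$ contribute as follows.

| term | connected average with $z^2$ |
|---|---|
| $-\frac\beta4\rho^4$ | $-16(1-\theta)p^2$ |
| $\frac12(\boldsymbol\rho\cdot\mathbf z)^2$ | $p(1+p)(1+8p)$ |
| $-\frac12z^4$ | $-2(1+p)^3$ |
| $-\frac3{32}\sigma^4$ | $6pq^2$ |
| $\phi\rho^2$ | $-32\theta p^2$ |
| $-\phi\,\boldsymbol\rho\cdot\mathbf z$ | $8\theta p(1+2p)$ |
| $\frac12\phi^2$ | $\theta p(8\theta-1)$ |

The quadratic terms contribute

$$
2+4p+12p^2-6p^3-\theta(10p+6p^2)-4\theta^2p+q^2(5-6\theta-6p).
$$

With $p^2+q^2=1/h$ and $q^2=\theta/h$, the total is

$$
\langle z^2;\mathcal V\rangle_0=-\frac1h-p\,(1-\theta)(1+4\theta).
$$

This is the first line of Eq. (30). The second line follows from Eq. (17).

As a check, $\langle\mathcal V\rangle_0=1-4p-\theta$, while the field- and interaction-dependent constants omitted in Section 4.2 add up to $4p+\theta$. The normalization is thus independent of $x$ and $\beta$ at this order, as Section 2 requires.
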